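\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Irr}{Irr}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\par\nopagebreak}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Equidistribution of commutators\\ without class number bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Garion and Shalev proved that the commutator of two random elements
of a large finite simple group is almost uniformly distributed. We
give a simpler proof. The main point is that one of the two elements
may be confined to a normal subset of density close to $1$, after
which only the conjugacy classes inside that subset have to be
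counted. In a group of Lie type Steinberg's classical counting
theorems are enough for this, and the Fulman--Guralnick bound on the
total number of classes is no longer needed. Alternating groups are
handled by a short count of standard tableaux.
\end{abstract}

\section{Introduction}

\subsection{Arbitrary finite groups}

Choose $x$ and $y$ uniformly and independently from a finite group
$G\ne1$. How far is $[x,y]=x^{-1}y^{-1}xy$ from being uniform?

For $g\in G$ write $N(g)$ for the number of solutions of $[x,y]=g$,
and put $P(g)=N(g)/|G|^2$ and $U(g)=1/|G|$. The quantity to be
estimated is
\[
\|P-U\|_1=\sum_{g\in G}|P(g)-U(g)|.
\]
Let $h(G)$ be the least degree of a non-trivial irreducible complex
character of $G$, and let $\zeta^G(2)=\sum_{\chi\in\Irr(G)}\chi(1)^{-2}$.
If $R\subseteq G$ is a normal subset, that is, a union of conjugacy
classes, let $k(R)$ be the number of these classes.

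\begin{prop}\label{general}
For every normal subset $R$ of $G$,
\[
\|P-U\|_1\le 2\Big(1-\frac{|R|}{|G|}\Big)+
\min\Big\{\frac{k(R)^{1/2}}{h(G)},\ (\zeta^G(2)-1)^{1/2}\Big\}.
\]
\end{prop}

The case $R=G$ is due to Garion and Shalev
\cite[Proposition 1.1]{GS}. The freedom to choose $R$ adds only a few
lines to their argument, and it is the source of the simplification.

\subsection{Simple groups}

Our aim is the main theorem of \cite{GS}, numbered 1.5 there.

\begin{thm}[Garion--Shalev]\label{main}
As $G$ ranges over the non-abelian finite simple groups,
$\|P-U\|_1\to0$ when $|G|\to\infty$. Consequently there are subsets
$S=S_G\subseteq G$ such that

(i) $|S|=(1-o(1))|G|$;

(ii) $N(g)=(1+o(1))|G|$, uniformly in $g\in S$.
\end{thm}

There are two proofs in \cite{GS}. The first, which is the simplest
earlier proof known to us, rests on the theorem of Liebeck and Shalev
\cite{LiSh2,LiSh3} that $\zeta^G(2)\to1$. For a group of Lie type of
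rank $r$ over a field of size $q$, this limit is obtained from
$\zeta^G(2)-1\le k(G)/h(G)^2$ and two estimates: $h(G)\ge cq^r$, due
to Landazuri and Seitz \cite{LaSe}, and $k(G)\le Cq^r$, due to Fulman
and Guralnick \cite{FG}. The latter is proved one family at a time.
It depends on Wall's determination of the conjugacy classes of the
classical groups, including those of characteristic $2$, on an
analysis of the resulting generating functions, and on the class
numbers of the exceptional groups. The older bound $k(G)\le(6q)^r$ of
\cite{LP} cannot take its place when $q$ is small. The second proof in
\cite{GS} needs estimates for character values as well. There is also
a geometric approach to word maps \cite{LST}, which is confined to
bounded rank.

We keep the Classification of Finite Simple Groups and the
Landazuri--Seitz bound. Apart from these we use only textbook facts.
In particular we use no bound on $k(G)$, no description of unipotent
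classes and no Deligne--Lusztig theory, and all characteristics are
treated together. The work consists of the following two statements.

\begin{prop}\label{alt}
We have $\zeta^{A_n}(2)=1+O(n^{-1/2})$.
\end{prop}

\begin{prop}\label{lie}
A finite simple group $G$ of Lie type, with parameters $r$ and $q$ as
in Section 4, has a normal subset $R$ with $|R|=(1-o(1))|G|$ and
$k(R)\le q^{3r/2}$.
\end{prop}

Both are weak forms of known results, namely of \cite{LiSh2} and
\cite{FG} respectively. What matters here is that they have short
direct proofs, and that by Proposition~\ref{general} they suffice.

Several of the ideas used below are borrowed. Discarding a rare event
before taking a second moment is a standard device, and passing to
typical elements is common in work on word maps; see \cite{Sh,LST}.
The fact that most elements of a group of Lie type have small
centralizers is used in those papers, where it is deduced from
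\cite{FG}. Larsen and Miller \cite{LM} obtain related estimates for
classical groups by counting characteristic polynomials. We use
instead an averaging formula over maximal tori which goes back to
Lehrer \cite{Le}, and which was developed into a method for estimating
proportions by Niemeyer and Praeger \cite{NP}. For $A_n$ we sort
partitions by their first row, as in \cite{LiSh2}, and apply the
well-known antichain bound for standard tableaux (see \cite{MPP}).
The averaging formula and the antichain bound are both proved below.

\subsection{Measure preservation and $T$-systems}

The applications in \cite{GS} pass through the following consequence
of the theorem (Corollary 1.6 and Theorem 1.7 there). Let
$\alpha:G\times G\to G$ denote the commutator map.

\begin{cor}\label{meas}
Let $G$ be a finite simple group.

(i) $|\alpha^{-1}(B)|/|G|^2=|B|/|G|+o(1)$, uniformly in
$B\subseteq G$.

(ii) All but $o(|G|)$ elements of $G$ are commutators of generating
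pairs.
\end{cor}

From (ii), Garion and Shalev deduce that the number of $T_2$-systems
of $G$, and hence the number of components of its product replacement
graph on pairs, tends to infinity. That deduction
\cite[Section 6]{GS} is unchanged and is not repeated here.

\subsection{Notation and plan}

Simple groups are assumed non-abelian, and $o(1)$ is a quantity that
depends only on $G$ and tends to $0$ as $|G|\to\infty$. Random
elements of finite sets are uniformly distributed.

Propositions \ref{general} and \ref{alt} are proved in Sections 2
and 3. Section 4 states the facts that we quote about groups of Lie
type, and Section 5 uses them to prove Proposition~\ref{lie}. The
theorem and its corollary follow in Section 6.

\section{The $L_1$-distance with one variable restricted}

\head{Proof of Proposition \ref{general}}

Put $\rho=|R|/|G|$, and define
\[
P_R(g)=\frac{|\{(x,y)\in R\times G:[x,y]=g\}|}{|G|^2},
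\qquad
b_\chi=\frac1{|G|}\sum_{x\in R}|\chi(x)|^2
\]
for $g\in G$ and $\chi\in\Irr(G)$. Then $P_R$ is a class function of
total mass $\rho$, and $0\le P_R\le P$. Hence $P-P_R$ and $U-\rho U$
both have norm $1-\rho$, so
\begin{equation}\label{triangle}
\|P-U\|_1\le2(1-\rho)+\|P_R-\rho U\|_1.
\end{equation}

By Schur's lemma, the average of $y^{-1}xy$ over $y\in G$ acts as the
scalar $\chi(x)/\chi(1)$ in a representation affording $\chi$.
Multiplying by $x^{-1}$, taking traces and summing over $x\in R$, we
get $\sum_gP_R(g)\chi(g)=b_\chi/\chi(1)$. The Cauchy--Schwarz
inequality and Parseval's identity now give
\begin{equation}\label{parseval}
\|P_R-\rho U\|_1^2\le|G|\sum_{g\in G}\big(P_R(g)-\rho U(g)\big)^2
=\sum_{\chi\ne1}\frac{b_\chi^2}{\chi(1)^2}.
\end{equation}
By row and column orthogonality respectively,
\[
0\le b_\chi\le1
\qquad\text{and}\qquad
\sum_\chi b_\chi=\frac1{|G|}\sum_{x\in R}|C_G(x)|=k(R).
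\]
So the last sum in \eqref{parseval} is at most $\zeta^G(2)-1$, and
also at most $k(R)/h(G)^2$. Together with \eqref{triangle} this proves
the proposition. \qed

\section{Alternating groups}

For a partition $\lambda$ of $n$, let $\lambda'$ be the conjugate
partition and $f^\lambda$ the number of standard tableaux of shape
$\lambda$. The irreducible character $\chi^\lambda$ of $S_n$ has
degree $f^\lambda$. Its restriction to $A_n$ agrees with that of
$\chi^{\lambda'}$, and is either irreducible or a sum of two
irreducible characters of equal degree \cite{JK}.

\begin{lem}\label{tableaux}
If $\lambda_1\ge\lambda_1'$ and $\ell=n-\lambda_1\ge1$, then
$f^\lambda\ge\sqrt n$ and $f^\lambda\ge2^{\ell/2}$.
\end{lem}

\begin{proof}
The shape $(\lambda_1,1)$ has $\lambda_1$ standard tableaux, and each
extends to one of shape $\lambda$. Since
$n\le\lambda_1\lambda_1'\le\lambda_1^2$, the first bound follows.

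Let $d_1,\dots,d_D$ be the sizes of the non-empty antidiagonals of
$\lambda$, the cell $(i,j)$ lying on antidiagonal number $i+j-1$.
Filling the antidiagonals one after another, each in any order, gives
a standard tableau. Thus
\[
f^\lambda\ge d_1!\cdots d_D!\ge2^{n-D}.
\]
Take a cell on the last antidiagonal, and let $u\le v$ be its two
coordinates. Then $D=u+v-1$, $uv\le n$ and $v\le\lambda_1$. Therefore
\[
n-D\ge(u-1)(v-1)\ge u-1
\qquad\text{and}\qquad
n-D\ge\ell-(u-1).
\]
Adding these gives $n-D\ge\ell/2$.
\end{proof}

\head{Proof of Proposition \ref{alt}}

Every non-trivial irreducible character of $A_n$ is a constituent of
some $\chi^\lambda$ with $\lambda$ as in the lemma. The constituents
of $\chi^\lambda$ contribute at most
$8/(f^\lambda)^2\le8n^{-1/2}2^{-\ell/2}$ to $\zeta^{A_n}(2)$. The rows
of $\lambda$ below the first form a partition of $\ell$, and this
partition determines $\lambda$. Writing $p$ for the partition
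function, we obtain
\[
\zeta^{A_n}(2)-1\le\frac8{\sqrt n}\sum_{\ell\ge0}p(\ell)2^{-\ell/2}
=\frac8{\sqrt n}\prod_{i\ge1}(1-2^{-i/2})^{-1},
\]
and the product converges. \qed

\section{Groups of Lie type: standard tools}

Apart from the Tits group, which we may ignore, a finite simple group
of Lie type has the form $G=H/Z(H)$ with $H=\bG^F$. Here $\bG$ is a
simply connected simple algebraic group, whose rank we call $r$, and
$F$ is a Steinberg endomorphism. Let $X$, $\Phi$ and $W$ be the
character lattice, root system and Weyl group with respect to a
maximally split $F$-stable maximal torus. On $X\otimes\R$ we have
$F=q\phi$, where $q>1$ and $\phi$ is an isometry of finite order
normalizing $W$. The number $q$ is the usual field parameter, except
for the Suzuki and Ree groups, whose field has $q^2$ elements. Note
that $q^r\to\infty$ as $|G|\to\infty$.

The first two theorems are textbook material, due mainly to Steinberg
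\cite{St}. They can be found in \cite[Sections 3.2--3.7 and 6.6]{C}.

\begin{thm}\label{steinberg}
Let $s\in H$ be semisimple, and let $\bC=C_{\bG}(s)$.

(i) $\bC$ is connected and reductive. Its maximal tori are the maximal
tori of $\bG$ containing $s$. Its roots with respect to such a torus
are the roots $\beta$ of $\bG$ with $\beta(s)=1$. We write $m(s)$ for
their number.

(ii) The number of unipotent elements of $\bC^F$ and the number of
$F$-stable maximal tori of $\bC$ are both equal to $q^{m(s)}$.

(iii) $H$ has $q^r$ semisimple conjugacy classes.
\end{thm}

\begin{thm}\label{tori}
The $H$-classes of $F$-stable maximal tori of $\bG$ correspond
bijectively to the orbits of $W$ acting by conjugation on the coset
$W\phi$. Let $\bT_w$ be a torus corresponding to $w\in W\phi$, and put
$T_w=\bT_w^F$.

(i) $|N_H(\bT_w)|=|C_W(w)|\,|T_w|$.

(ii) The character lattice of $\bT_w$ can be identified with $X$ so
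that its set of roots is $\Phi$, and the characters trivial on $T_w$
are exactly those in $(qw-1)X$.
\end{thm}

The third is read off from the table of Landazuri and Seitz
\cite{LaSe}. It is not used until Section 6.

\begin{thm}\label{degree}
There is an absolute constant $c>0$ such that $h(G)\ge cq^r$.
\end{thm}

\section{Groups of Lie type: few classes suffice}

We show that the semisimple part $x_s$ of a typical element $x\in H$
has small $m(x_s)$. Throughout this section $w$ is a random element of
$W\phi$ and, given $w$, the element $t$ is random in $T_w$. The first
lemma is a case of Lehrer's formula.

\begin{lem}\label{lehrer}
For random $x\in H$, the variables $m(x_s)$ and $m(t)$ have the same
distribution.
\end{lem}

\begin{proof}
The elements of $H$ with semisimple part $s$ are the products $su$
with $u\in C_H(s)$ unipotent. By Theorem~\ref{steinberg} there are as
many of them as there are $F$-stable maximal tori $\bT$ containing
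$s$. So for any function $f$,
\[
\sum_{x\in H}f(m(x_s))=\sum_{\bT}\sum_{s\in\bT^F}f(m(s))
=\frac{|H|}{|W|}\sum_{w\in W\phi}\frac1{|T_w|}\sum_{s\in T_w}f(m(s)).
\]
The second equality holds because $\bT_w$ has $|H|/(|C_W(w)||T_w|)$
conjugates under $H$, while $w$ has $|W|/|C_W(w)|$ conjugates
under $W$.
\end{proof}

\begin{lem}\label{roots}
The probability that $m(t)>r/2$ tends to $0$ as $|G|\to\infty$.
\end{lem}

\begin{proof}
Given $w$ and $\beta\in\Phi$, let $d$ be the order of $\beta$ as a
character of $T_w$. Then $\beta(t)=1$ with probability $1/d$, and by
Theorem~\ref{tori}(ii)
\begin{equation}\label{order}
d\beta=(qw-1)\gamma\qquad\text{for some }0\ne\gamma\in X.
\end{equation}
Passing to subsequences, we need only consider two cases.

\medskip
{\bf Case 1.} $\Phi$ is fixed and $q\to\infty$.

Since $w$ is an isometry, \eqref{order} gives
$d\|\beta\|\ge(q-1)\|\gamma\|$. The lengths of non-zero vectors in the
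fixed lattice $X$ are bounded below, so $1/d=O(1/q)$. Summing over
$\beta$, we see that $m(t)=0$ with probability $1-O(1/q)$.

\medskip
{\bf Case 2.} $r\to\infty$, with $q$ arbitrary.

Now $\Phi$ is of classical type and $q\ge2$ is an integer. Use the
usual coordinates in $\R^n$, with $n=r+1$ in type $A$ and $n=r$
otherwise. Every root has the form $\pm e_i\pm e_j$, $\pm e_i$ or
$\pm2e_i$. Any $y$ coordinates support at most $2y^2$ roots, and
$2nX\subseteq\Z^n$. The map $\phi$ is the identity, or a sign change
of one coordinate (type ${}^2\!D$), or minus a permutation of the
coordinates (type ${}^2\!A$). So $w$ is a signed permutation, and its
underlying permutation is uniform in $S_n$.

We claim that if $\beta$ involves a coordinate $i$ lying on a cycle of
length $a$, then
\begin{equation}\label{long}
2nd\ge q^{a/2}-1.
\end{equation}
If $\beta$ involves a second coordinate $j$ on the same cycle, then
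after interchanging $i$ and $j$ if necessary we have
$e_j=\pm w^{-b}e_i$ with $1\le b\le a/2$. Write $w^ae_i=\epsilon e_i$,
where $\epsilon=\pm1$. Define a homomorphism
$\psi:\Z^n\to\Z/(q^a-\epsilon)\Z$ by
\[
\psi(w^{-l}e_i)=q^l\qquad(0\le l<a),
\]
sending the basis vectors off the cycle to $0$. Then
$\psi\circ w^{-1}=q\psi$, so $\psi$ vanishes on $(qw-1)\Z^n$. By
\eqref{order}, this gives $2nd\,\psi(\beta)=0$. But $\psi(\beta)$ is
represented by one of the non-zero integers $\pm1$, $\pm2$,
$\pm1\pm q^b$, each of absolute value at most $q^{a/2}+1$. Hence
$2nd(q^{a/2}+1)\ge q^a-1$, which is \eqref{long}.

Call a cycle \emph{long} if its length exceeds $L=8\log_2n$. By
\eqref{long}, the probability that $\beta(t)=1$ for some root $\beta$
involving a coordinate on a long cycle is at most
$2n^2\cdot2n/(n^4-1)$. If there is no such root then $m(t)\le2Y^2$,
where $Y$ is the number of coordinates not on long cycles. The length
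of the cycle through a given point is uniform on $\{1,\dots,n\}$, so
$Y$ has mean at most $L$. By Markov's inequality,
\[
\Pr\big(m(t)>r/2\big)\le\frac{4n^3}{n^4-1}+\Pr\big(Y>\sqrt r/2\big)
\le\frac{4n^3}{n^4-1}+\frac{2L}{\sqrt r}\longrightarrow0.\qedhere
\]
\end{proof}

\head{Proof of Proposition \ref{lie}}

Let $\tilde R=\{x\in H:m(x_s)\le r/2\}$. This is a normal subset of
$H$, and by the two lemmas it has density $1-o(1)$. By
Theorem~\ref{steinberg}, each of its elements is conjugate to a
product $su$, where $s$ is one of at most $q^r$ class representatives
and $u$ is one of the $q^{m(s)}\le q^{r/2}$ unipotent elements of
$C_H(s)$. Thus $k(\tilde R)\le q^{3r/2}$. The image $R$ of $\tilde R$
in $G$ has at least the same density and no more classes. \qed

\section{Equidistribution and its consequences}

\head{Proof of Theorem \ref{main}}

Put $\delta=\|P-U\|_1$. By the Classification we may assume that $G$
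is alternating or of Lie type. For $G=A_n$, Proposition~\ref{general}
with $R=G$ and Proposition~\ref{alt} give $\delta=O(n^{-1/4})$. For
$G$ of Lie type, take $R$ from Proposition~\ref{lie}. Then
Proposition~\ref{general} and Theorem~\ref{degree} give
\[
\delta\le o(1)+\frac{q^{3r/4}}{cq^r}=o(1).
\]

Finally, $\delta$ is the mean of $\big|N(g)/|G|-1\big|$ over $g\in G$.
By Markov's inequality the set
\[
S=\big\{g\in G:\ \big|N(g)/|G|-1\big|\le\sqrt\delta\,\big\}
\]
has at least $(1-\sqrt\delta)|G|$ elements, so it satisfies (i)
and (ii). \qed

\head{Proof of Corollary \ref{meas}}

The error in (i) is $|P(B)-U(B)|\le\delta$. For (ii), let $B$ be the
set of commutators of generating pairs. A random pair generates $G$
with probability $1-o(1)$, by \cite{D,KL,LiSh1}. Hence $P(B)=1-o(1)$,
and (i) applies. \qed

\head{Remarks}

1. A lower bound on $h(G)$ does not by itself give equidistribution.
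The direct powers $G^j$ of a fixed simple group all have
$h(G^j)=h(G)$. Since $P\ne U$ on $G$, the distance $\|P-U\|_1$ on
$G^j$ nevertheless tends to $2$ as $j\to\infty$.

2. The estimates that we have avoided give more than
Theorem~\ref{main} asserts. As noted in \cite{GS}, they yield
$\zeta^G(2)-1=O(n^{-2})$ for $A_n$ and $O(q^{-r})$ in Lie type, and so
a faster decay of $\delta$. The argument above does not recover these
rates, and in Lie type it does not estimate $\zeta^G(2)$ at all.

\end{document}
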